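\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{corollary}[defin]{Corollary}

\title{How Much Smarter Than a Random Expert?\\ The Optimal Aggregation of Substitutable Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neyman and Roughgarden asked how well the forecasts of $k$ experts can be combined when their information is chosen adversarially, subject to the projective substitutes condition. The best approximation ratio was known to lie between roughly $1.866/k$ and $2/k$ when the aggregator does not know the prior, and between roughly $2.598/k$ and $4/k$ when she does. We close both gaps and identify an exactly optimal strategy for every $k$. Without the prior, averaging is optimal, and its ratio is $2/k-1/k^2-(3/8+o(1))/k^3$. With the prior, linear extremization is optimal, its ratio is $4/(k+\Theta(\log k))$, and the optimal extremization factor tends to $2$. In particular no nonlinear strategy does better, which answers a question of Neyman and Roughgarden. For each $k$ the two ratios are the values of explicit semidefinite programs, which we solve for three experts.
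\end{abstract}

\section{Introduction}
Suppose that an engineer asks three hydrologists how high a river will rise next spring, and all three predict one meter above the historical mean. If they have read the same gauge, she should plan for one meter. If each has surveyed a different tributary, she should plan for something closer to three. She does not know how their information overlaps, but she has to choose a number. What rule should she use?

Neyman and Roughgarden \cite{NR22} proposed judging such a rule by its \emph{approximation ratio}: its improvement in squared error over the prior, divided by the improvement available to someone who sees all of the experts' information. They showed that one can beat the $1/k$ guarantee of following a random expert if the signals satisfy a diminishing returns condition called \emph{projective substitutes}. For two experts they found optimal rules. For three or more, the optimal rules and their guarantees remained unknown, even up to the leading constant. These are the subject of this paper.

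\subsection{Our Results}
Let $\alpha_k$ be the best ratio that can be guaranteed under projective substitutes in the \emph{prior-free setting}, where the aggregator sees only the $k$ forecasts. Let $\beta_k$ be the best ratio in the \emph{known prior setting}, where she also sees the prior mean. The best previous bounds \cite{NR22,Ney24} are
\begin{equation}\label{eq:old}
\frac{1+\sqrt3/2}{k}-O(k^{-2})\le\alpha_k\le\frac2k-\frac1{k^2},
\qquad
\frac{3\sqrt3/2}{k}-O(k^{-2})\le\beta_k\le\frac{4k}{(k+1)^2}.
\end{equation}
Section~\ref{sec:free} treats the prior-free setting.
\begin{itemize}[leftmargin=*]
\item \textbf{(Theorem~\ref{thm:avg}) For every $k$, averaging is exactly optimal.} The comparison is with all strategies, including nonlinear and randomized ones.
\item \textbf{(Theorems~\ref{thm:freepos} and \ref{thm:freeneg}) The optimal ratio is}
\[\alpha_k=\frac2k-\frac1{k^2}-\frac{3}{8k^3}+o(k^{-3}).\]
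\end{itemize}
Section~\ref{sec:known} treats the known prior setting.
\begin{itemize}[leftmargin=*]
\item \textbf{(Theorem~\ref{thm:ext}) For every $k$, linear extremization is exactly optimal.} This strategy multiplies the average forecast's deviation from the prior by a fixed factor $d_k$. Whether some other strategy can outperform it was posed as an open question in \cite{NR22}.
\item \textbf{(Theorems~\ref{thm:knownpos} and \ref{thm:knownneg}) The optimal ratio is}
\[\beta_k=\frac{4}{k+c_k\ln k},\qquad\text{where}\quad 2\sqrt6-\tfrac92-o(1)\le c_k\le4\sqrt2-5+o(1).\]
The two constants are about $0.399$ and $0.657$. Moreover $d_k\to2$, whereas the factor recommended in \cite{NR22} tends to $\sqrt3$.
\end{itemize}
Theorems~\ref{thm:avg} and \ref{thm:ext} also express $\alpha_k$ and $\beta_k$ exactly, as the values of semidefinite programs. In Section~\ref{sec:small} we show that the guarantees of \cite{NR22} are strictly improved for every $k\ge3$, and we solve the case $k=3$. Table~\ref{tab} summarizes the results. We do not obtain closed forms for $k\ge4$, and we do not determine the limit of $c_k$.

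\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
&Previous range&This paper\\\hline
Prior-free, $k=3$&$[0.520,\ 0.556]$&$\approx0.531$\\
Known prior, $k=3$&$[0.596,\ 0.750]$&$\approx0.623$\\
Prior-free, large $k$&$[1.866/k,\ 2/k]$&$2/k-1/k^2-(3/8+o(1))/k^3$\\
Known prior, large $k$&$[2.598/k,\ 4/k]$&$4/(k+\Theta(\log k))$
\end{tabular}
\caption{Optimal approximation ratios under projective substitutes. Previous ranges for large $k$ are given to leading order.}\label{tab}
\end{table}

Two ideas drive the proofs. First, projective substitutes is a condition on a nested family of subspaces, and every such family can be realized with jointly Gaussian forecasts. So the adversary can always make a linear rule the best response. Second, the analysis in \cite{NR22} asks how well one expert predicts another. We ask how well a coalition predicts an outsider, and how well an outsider predicts a coalition.

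\subsection{Related Work}
\paragraph{Aggregation under substitutes} The closest work is \cite{NR22}, which builds on the informational substitutes of Chen and Waggoner \cite{CW16}. The last bound in \eqref{eq:old} was first proved for linear extremization only; for general strategies see Neyman's thesis \cite[Chapter 7]{Ney24}. That chapter also treats the partial information model of \cite{SPU16}, in which the target is a sum of independent pieces and each expert sees some of them. In this special case of projective substitutes, the upper bounds in \eqref{eq:old} are attainable. Our results show that in general they are correct to leading order but are not exact.

\paragraph{Robust aggregation} Worst-case forecast aggregation was introduced by Arieli, Babichenko and Smorodinsky \cite{ABS18}, and Guo et al.\ \cite{GHH25} study it algorithmically. Frongillo et al.\ \cite{FMNW25} allow richer queries in the partial information model. Song, Wang and Kong \cite{SWK26} find optimal rules for bounded outcomes under weak substitutes, with additive regret as the objective. In that setting averaging is optimal for mean reports. Linear extremization is due to Satop\"a\"a and Ungar \cite{SU15}.

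\paragraph{Techniques} The Hilbert space viewpoint, and the use of secret sharing and of an unknown Gaussian mean to build hard instances, come from \cite{NR22}. Sharing a secret separately within each coalition is the method of \cite{ISN87}. Proving minimaxity through increasingly diffuse priors is classical (see \cite{Bly51}), as is the principle that Gaussian laws are least favorable among those with given second moments.

\section{Preliminaries}
\subsection{Information Structures}
Throughout, $k\ge2$. An \emph{information structure} consists of signals $\sigma_1,\dots,\sigma_k$ and a square-integrable real random variable $Y$ on a common probability space. For $A,B\subseteq[k]$, write $\sigma_A=(\sigma_i)_{i\in A}$, $Y_A=\E[Y\mid\sigma_A]$ and $Y_{B\to A}=\E[Y_B\mid\sigma_A]$. Expert $i$ reports $Y_i=Y_{\{i\}}$. We assume that $\Var(Y_{[k]})>0$.

\begin{defin}[\cite{NR22}]
The structure satisfies \emph{projective substitutes} if, for all $A,B\subseteq[k]$ and $i\in[k]$,
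\[\E(Y_B-Y_{B\to A})^2\ge\E(Y_{B\cup\{i\}}-Y_{B\cup\{i\}\to A\cup\{i\}})^2.\]
\end{defin}

A \emph{strategy} is a measurable, possibly randomized function of $Y_1,\dots,Y_k$ and, in the known prior setting, of $\E Y$. The approximation ratio of its output $X$ is
\[\frac{\Var(Y)-\E(Y-X)^2}{\Var(Y)-\E(Y-Y_{[k]})^2}=1-\frac{\E(Y_{[k]}-X)^2}{\Var(Y_{[k]})}.\]
Its \emph{guarantee} is the infimum of this ratio over structures satisfying projective substitutes. The numbers $\alpha_k$ and $\beta_k$ are the suprema of the guarantees in the two settings. With $\bar Y=\frac1k\sum_iY_i$, \emph{linear extremization by a factor $d$} outputs $X_d=\E Y+d(\bar Y-\E Y)$. Averaging is the case $d=1$.

\subsection{Hilbert Space Models}
\begin{defin}
A \emph{model} consists of closed subspaces $(H_A)_{A\subseteq[k]}$ of a real Hilbert space and a nonzero vector $y\in H_{[k]}$, where $H_\emptyset=\{0\}$ and $H_A\subseteq H_B$ for $A\subseteq B$. Let $P_A$ be the orthogonal projection onto $H_A$, and put
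\[y_A=P_Ay,\qquad f(A,B)=\norm{y_B-P_Ay_B}^2.\]
The model is \emph{substitutable} if $f(A,B\cup\{i\})\le f(A,B)$ whenever $i\in A$.
\end{defin}

An information structure gives a model: take $H_A$ to be the mean-zero square-integrable functions of $\sigma_A$, and take $y=Y_{[k]}-\E Y$. Since $f(A\cup\{i\},B)\le f(A,B)$ always holds, this model is substitutable exactly when the structure satisfies projective substitutes. Set
\[\bar y=\frac1k\sum_iy_i,\qquad m=\frac{\ip y{\bar y}}{\norm y^2},\qquad q=\frac{\norm{\bar y}^2}{\norm y^2}.\]
Then \emph{the approximation ratio of $X_d$ is $2dm-d^2q$}. In a substitutable model, for $j\notin A$,
\[\norm{y_{A\cup\{j\}}}^2-\norm{y_A}^2=f(A,A\cup\{j\})\le f(A,\{j\})\le\norm{y_j}^2.\]
Summing gives $m\ge1/k$, and so $q\ge m^2>0$.

Substitutable models have a finite description. Let $\G_k$ be the set of Gram matrices of families of vectors $(u_{A,B})_{A,B\subseteq[k]}$ such that, for all $A,B,C,D\subseteq[k]$:
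\begin{enumerate}[label=(\alph*)]
\item $u_{\emptyset,B}=0$ and $\norm{u_{[k],[k]}}^2=1$;
\item $\ip{u_{B,[k]}-u_{A,B}}{u_{C,D}}=0$ if $C\subseteq A$;
\item $\norm{u_{B\cup\{i\},[k]}-u_{A,B\cup\{i\}}}^2\le\norm{u_{B,[k]}-u_{A,B}}^2$ if $i\in A$.
\end{enumerate}
These are linear constraints on a positive semidefinite matrix.

\begin{lemma}\label{lem:gram}
The set $\G_k$ consists exactly of the Gram matrices of $(P_Ay_B)_{A,B}$ over substitutable models with $\norm y=1$. Each of its elements comes from a finite-dimensional model. It is compact and convex, and $m$ and $q$ are linear functions on it.
\end{lemma}
\begin{proof}
Given a model, the vectors $u_{A,B}=P_Ay_B$ satisfy (a)--(c). Conversely, given such vectors, let $y=u_{[k],[k]}$ and $H_A=\spn\{u_{C,D}:C\subseteq A,\ D\subseteq[k]\}$. By (b), $u_{A,B}=P_Au_{B,[k]}$. Taking $B=[k]$ gives $u_{A,[k]}=y_A$, and hence $u_{A,B}=P_Ay_B$. Now (c) is substitutability. All these vectors have norm at most $1$, so the closed convex set $\G_k$ is bounded. Linearity of $m$ and $q$ follows from $\norm y=1$.
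\end{proof}

The next lemma shows that the adversary can implement any model, and can do so with Gaussian forecasts.

\begin{lemma}[Gaussian realization]\label{lem:real}
Let $g$ be a standard Gaussian vector in the space of a finite-dimensional substitutable model. For every $\mu\in\R$ there is an information structure $\mathcal I_\mu$ satisfying projective substitutes with $Y=\mu+\ip yg$ and $Y_A=\mu+\ip{y_A}g$ for all $A$.
\end{lemma}
\begin{proof}
Fix a Borel injection $\iota$ of the space into $\R/\mathbb Z$. For each nonempty $C\subseteq[k]$, draw shares $(s_{C,i})_{i\in C}$ in $\R/\mathbb Z$ uniformly subject to $\sum_is_{C,i}=\iota(P_Cg)$. Do this independently for different $C$, given $g$. Expert $i$ receives $\sigma_i=(s_{C,i})_{C\ni i}$.

Fix $A$ and condition on $g$. If $C\not\subseteq A$, the shares for $C$ held by members of $A$ are independent and uniform. If $C\subseteq A$, their law depends only on $P_Cg=P_CP_Ag$. Thus $\sigma_A$ is independent of $g$ given $P_Ag$. Also $\sigma_A$ determines $P_Ag$. For every vector $u$ we therefore have
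\[\E[\ip ug\mid\sigma_A]=\E[\ip ug\mid P_Ag]=\ip{P_Au}g.\]
This gives the formula for $Y_A$, and shows that $\E(Y_B-Y_{B\to A})^2=f(A,B)$.
\end{proof}

\subsection{Coalition Inequalities}
Call a model \emph{symmetric} if the Gram matrix of $(P_Ay_B)$ is invariant under relabeling the experts. Averaging an element of $\G_k$ over all relabelings preserves $m$ and $q$. So every pair $(m,q)$ that arises from a substitutable model arises from a symmetric one.

From now on $a,b,c,t$ denote the sizes of sets $A,B,C,J$. Given a symmetric substitutable model, rescale it so that $\norm{y_i}=1$, and define
\[\rho=\ip{y_1}{y_2},\qquad v_b=\norm{y_B}^2,\qquad\eta_b=1-(v_{b+1}-v_b),\qquad\gamma_b=\ip{y_B}{y_j}\quad(j\notin B).\]
Thus $\eta_0=\gamma_0=0$ and $v_b=b-\sum_{l<b}\eta_l$. The number $\eta_b$ measures how much of an expert's value is redundant once $b$ others have been heard. We have $m=1/v_k$, and
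\begin{equation}\label{eq:ratios}
2m-q=\frac{2k-1-(k-1)\rho}{kv_k},\qquad\frac mq=\frac{k}{1+(k-1)\rho},\qquad\frac{m^2}q=\frac{k}{(1+(k-1)\rho)v_k}.
\end{equation}
Write $S_B=\sum_{i\in B}y_i$. Since $\ip{y_B}{y_i}=1$ for $i\in B$,
\begin{equation}\label{eq:norm}
\norm{S_B-\lambda y_B}^2=b+b(b-1)\rho-2\lambda b+\lambda^2v_b.
\end{equation}

\begin{lemma}\label{lem:key}
In a symmetric substitutable model:
\begin{enumerate}[label=(\roman*)]
\item If $A\cap J=\emptyset$, then $\norm{P_Ay_J}^2\le\sum_{l<t}(\eta_{a+l}-\eta_l)$. In particular $\norm{P_Ay_j}^2\le\eta_a$ for $j\notin A$.
\item If $0\le a\le b<k$, then $\eta_b\ge\eta_a+(\gamma_b-\gamma_a)^2$. In particular $\eta_b\ge\gamma_b^2$.
\item If $1\le b<k$ and $\lambda\ge0$, then $b\rho\le\sqrt{\eta_b}\,\bigl(\lambda+\norm{S_B-\lambda y_B}\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C\subseteq A$ and $J\cap A=\emptyset$. Substitutability gives $f(A,C\cup J)\ge f(A,A\cup J)=v_{a+t}-v_a$. As $y_C\in H_A$, the left side equals $v_{c+t}-v_c-\norm{P_A(y_{C\cup J}-y_C)}^2$. Hence
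\[\norm{P_A(y_{C\cup J}-y_C)}^2\le\sum_{l<t}(\eta_{a+l}-\eta_{c+l}).\]
The case $C=\emptyset$ is (i). Next take $A=C\cup\{i\}$ with $i\notin C\cup J$. The right side telescopes to $\eta_{c+t}-\eta_c$. The left side is at least $\ip{y_i}{y_{C\cup J}-y_C}^2=(\gamma_{c+t}-\gamma_c)^2$. This proves (ii). Finally, for $j\notin B$,
\[b\rho=\ip{S_B}{y_j}=\lambda\gamma_b+\ip{S_B-\lambda y_B}{P_By_j},\]
and (iii) follows from (i), (ii) and Cauchy--Schwarz.
\end{proof}

In particular $v_b\le b$, so \eqref{eq:norm} gives $\norm{S_B-y_B}^2\le b(b-1)\rho$. Taking $b=2$ shows that $0\le\rho\le1$. Let $h_n=\sum_{l=1}^n1/l$.

\begin{corollary}
For $1\le b<k$,
\begin{equation}\label{eq:eta}
\eta_b\ge\frac{b\rho^2}{1+(b-1)\rho}\qquad\text{and}\qquad\eta_b\ge\rho\left(\frac{b\sqrt\rho}{1+b\sqrt\rho}\right)^2.
\end{equation}
For $1\le b\le k$,
\begin{equation}\label{eq:harm}
v_b\le1+(1-\rho)(b-1+h_{b-1}).
\end{equation}
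\end{corollary}
\begin{proof}
For \eqref{eq:eta}, take $\lambda=0$ and $\lambda=1$ in Lemma~\ref{lem:key}(iii). The first inequality gives
\[1-\eta_l\le(1-\rho)\frac{1+l\rho}{1+(l-1)\rho}\le(1-\rho)\Bigl(1+\frac1l\Bigr),\]
and summing over $1\le l<b$ yields \eqref{eq:harm}.
\end{proof}

\section{The Prior-Free Setting}\label{sec:free}
We show that \textbf{averaging is optimal for every $k$}, and then compute the first three terms of its guarantee.

\subsection{The Optimal Strategy}
\begin{theorem}\label{thm:avg}
For every $k\ge2$, the guarantee of averaging is $\alpha_k$, and $\alpha_k=\min_{\G_k}(2m-q)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:gram}, averaging guarantees $\min_{\G_k}(2m-q)$. Take a symmetric finite-dimensional model with $\norm y=1$ that attains the minimum, and let $\mathcal I_\mu$ be its Gaussian realizations.

Draw $\mu\sim N(0,s^2)$ independently of $g$. Then $(Y,Y_1,\dots,Y_k)$ is a centered Gaussian vector, so $\E[Y\mid Y_1,\dots,Y_k]$ is the projection of $Y$ onto the span of the $Y_i$. By symmetry, this is the projection of $Y$ onto $\bar Y$. Every prior-free strategy therefore has mean squared error at least
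\[s^2+1-\frac{(s^2+m)^2}{s^2+q}=1-2m+q-\frac{(m-q)^2}{s^2+q}.\]
Letting $s\to\infty$, the supremum over $\mu$ of its error on $\mathcal I_\mu$ is at least $1-2m+q$. Each $\mathcal I_\mu$ has $Y_{[k]}=Y$ and $\Var(Y)=1$, so the strategy's guarantee is at most $2m-q$.
\end{proof}

It remains to minimize over symmetric models. Put $\Lambda=k-v_k=\sum_{b<k}\eta_b$. By \eqref{eq:ratios},
\begin{equation}\label{eq:gap}
2m-q=\frac2k-\frac1{k^2}+\frac{(2k-1)\Lambda-k(k-1)\rho}{k^2(k-\Lambda)}.
\end{equation}
The adversary thus wants correlated forecasts with as little redundancy $\Lambda$ as possible.

\subsection{Positive Result for the Prior-Free Setting}
\begin{theorem}\label{thm:freepos}
Averaging guarantees a ratio of at least $\frac2k-\frac1{k^2}-\frac3{8k^3}-o(k^{-3})$.
\end{theorem}

The proof splits $\rho$ into two parts. One part, $\theta$, accumulates linearly in $\gamma_b$ and costs $\theta^2b^2$ in redundancy. The remainder can be recovered by small coalitions, and costs $\rho-\theta$ at almost every coalition size.

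\begin{proof}
For each $k$, take a symmetric minimizer. All error terms below are uniform in the sets involved.

\emph{Step 1: the correlation is small.} The model with orthonormal $y_i$, $y=\sum_iy_i$ and $H_A=\spn\{y_i:i\in A\}$ is substitutable and has $\rho=\Lambda=0$. So for the minimizer the last term of \eqref{eq:gap} is nonpositive, and $\Lambda\le k\rho/2$. If $k\sqrt\rho\ge40$, then \eqref{eq:eta} gives $\eta_b\ge0.8\rho$ for all $k/4\le b<k$, which contradicts this for large $k$. Hence
\[\rho=O(k^{-2}),\qquad\Lambda=O(k^{-1}).\]
Since $\eta_b$ is nondecreasing, $\eta_b=O(k^{-2})$ for $b\le k/2$.

\emph{Step 2: $\gamma_b$ is nearly linear.} Let $T_A=S_A-y_A\in H_A$, so that $\norm{T_A}\le a\sqrt\rho$. For disjoint $A$ and $B$, Lemma~\ref{lem:key}(i) gives $\norm{P_Ay_B}^2\le\Lambda$. Therefore
\begin{equation}\label{eq:cross}
|a\gamma_b-\ip{y_A}{y_B}|=|\ip{T_A}{y_B}|\le a\sqrt{\rho\Lambda}=O(ak^{-3/2}).
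\end{equation}
Exchanging $A$ and $B$ shows that $|a\gamma_b-b\gamma_a|=O((a+b)k^{-3/2})$ when $a+b\le k$. Set $c=\lceil k^{3/4}\rceil$ and $\theta=\gamma_c/c$. Then
\begin{equation}\label{eq:linear}
\gamma_b=b\bigl(\theta+O(k^{-9/4})\bigr)\qquad(c\le b\le k-c).
\end{equation}
For $|C|=c$ and $j\notin C$ we have $\ip{T_C}{y_j}=c(\rho-\theta)$. Hence $|\rho-\theta|\le\sqrt{\rho\eta_c}=O(k^{-2})$, and $\theta=O(k^{-2})$.

\emph{Step 3: small coalitions recover the remainder.} For disjoint sets $C,C'$ of size $c$, \eqref{eq:cross} gives
\[\ip{T_C}{T_{C'}}=c^2(\rho-\theta)-\ip{T_C}{y_{C'}}=c^2\bigl(\rho-\theta+O(k^{-9/4})\bigr).\]
Let $A$ be the union of $n=\lceil k^{1/8}\rceil$ disjoint sets $C_1,\dots,C_n$ of size $c$, so that $a=nc=o(k)$. Put $U=a^{-1}\sum_lT_{C_l}\in H_A$. The diagonal terms contribute at most $\rho/n$ to $\norm U^2$, so
\[\norm U^2=\rho-\theta+o(k^{-2}),\qquad\ip U{y_j}=\rho-\theta\quad(j\notin A).\]
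It follows that $\rho-\theta\ge-o(k^{-2})$, and that
\[\eta_a\ge\norm{P_Ay_j}^2\ge2\ip U{y_j}-\norm U^2=\rho-\theta-o(k^{-2}).\]

\emph{Step 4: summation.} For $a\le b\le k-c$, Lemma~\ref{lem:key}(ii) and \eqref{eq:linear} give
\[\eta_b\ge\rho-\theta+\theta^2(b-a)^2-o(k^{-2}).\]
Thus $\Lambda\ge k(\rho-\theta)+k^3\theta^2/3-o(k^{-1})$. The numerator in \eqref{eq:gap} is $k(2\Lambda-k\rho)+O(k^{-1})$, which is therefore at least
\[k^2(\rho-\theta)+\tfrac23(k^2\theta)^2-k^2\theta-o(1)\ge-\tfrac38-o(1).\]
The denominator is $(1-o(1))k^3$.
\end{proof}

\subsection{Negative Result for the Prior-Free Setting}
\begin{theorem}\label{thm:freeneg}
No prior-free strategy guarantees more than $\frac2k-\frac1{k^2}-\frac3{8k^3}+O(k^{-4})$.
\end{theorem}

The last step above suggests taking $\rho=\theta=3/(4k^2)$. We start with equicorrelated forecasts. We then add information that only pairs of experts can see, using up nearly all the slack in the substitutes condition.

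\begin{proof}
Let $\phi_\rho(b)=1/(1+(b-1)\rho)$. The \emph{equicorrelated model} on an index set $I$ has unit vectors $(x_i)_{i\in I}$ with pairwise inner products $\rho$. Its subspaces are $H_A=\spn\{x_i:i\in A\}$, and $y=\phi_\rho(|I|)\sum_ix_i$. In this model $y_B=\phi_\rho(b)\sum_{i\in B}x_i$ and $\norm{y_B}^2=b\phi_\rho(b)$. For $C\subseteq A$ and $J\cap A=\emptyset$,
\[f(A,C\cup J)=\phi_\rho(c+t)^2N_\rho(a,t),\qquad N_\rho(a,t)=t+t(t-1)\rho-t^2\rho^2a\phi_\rho(a).\]

Set $\rho=3/(4k^2)$, $\tau=1/k^2$ and $r=\rho(1-M/k^2)$, for a constant $M$ to be chosen. Our model is an orthogonal direct sum of $k+1$ parts. The first is the equicorrelated model on $[k]$ with parameter $\rho$. For each $i$ there is also a copy of the equicorrelated model on $[k]\setminus\{i\}$ with parameter $\tau$, with its target vector scaled by $\sqrt r$. In this copy, coalition $A$ is given the subspace of $A\setminus\{i\}$ if $i\in A$, and the zero subspace otherwise. The sum is symmetric. A lone expert sees only the first part, so $\norm{y_i}=1$ and $\ip{y_i}{y_j}=\rho$.

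Let $t\ge1$ and $b=c+t$. Counting the copies indexed by $C$ and by $J$ separately,
\[f(A,C\cup J)=\phi_\rho(b)^2N_\rho(a,t)+r\bigl[c\,\phi_\tau(b-1)^2N_\tau(a-1,t)+t(b-1)\phi_\tau(b-1)\bigr].\]
We must show that this does not increase when $c$ and $b$ increase by one. Uniformly in the set sizes, $N_\rho(a,t)=t(1+t\rho+O(k^{-2}))$, and likewise for $\tau$. Also
\begin{align*}
\phi_\rho(b)^2-\phi_\rho(b+1)^2&=2\rho\bigl(1-3b\rho+O(k^{-2})\bigr),\\
(c+1)\phi_\tau(b)^2-c\,\phi_\tau(b-1)^2&=1-2b\tau-2c\tau+O(k^{-2}),\\
b\phi_\tau(b)-(b-1)\phi_\tau(b-1)&=1-2b\tau+O(k^{-2}).
\end{align*}
So the first term of $f$ decreases by $2\rho t\bigl(1-(3c+2t)\rho+O(k^{-2})\bigr)$. Since $\tau=4\rho/3$, the second increases by $2rt\bigl(1-(4c+2t)\rho+O(k^{-2})\bigr)$. The implied constants do not depend on $M$. Thus for a large enough $M$ and all large $k$, the model is substitutable.

Finally,
\[v_k=k\phi_\rho(k)+rk(k-1)\phi_\tau(k-1)=k+k^3\rho(\rho-\tau)+O(k^{-2}),\]
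so $\Lambda=3/(16k)+O(k^{-2})$. The numerator in \eqref{eq:gap} is $\frac38-\frac34+O(k^{-1})$, and Theorem~\ref{thm:avg} completes the proof.
\end{proof}

\section{The Known Prior Setting}\label{sec:known}
We now give the aggregator the prior mean. We show that \textbf{linear extremization is optimal for every $k$}, and that it asymptotically doubles the prior-free guarantee.

\subsection{The Optimal Strategy}
\begin{theorem}\label{thm:ext}
For every $k\ge2$ we have $\beta_k=\min_{\G_k}m^2/q$. If $(m_*,q_*)$ is the value of $(m,q)$ at a minimizer, then linear extremization by $d_k=m_*/q_*$ guarantees $\beta_k$, and no other factor does. Moreover, there is a single structure satisfying projective substitutes on which no strategy has ratio above $\beta_k$.
\end{theorem}

The minimization is a semidefinite program: minimize $z$ over $\G_k$ subject to $\left(\begin{smallmatrix}z&m\\m&q\end{smallmatrix}\right)\succeq0$.

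\begin{proof}
The minimum exists because $\G_k$ is compact and $q>0$ on it. Differentiate $m^2/q$ at the minimizer, along the segment toward any other point of $\G_k$. This gives $2d_k(m-m_*)-d_k^2(q-q_*)\ge0$. Therefore, throughout $\G_k$,
\[2d_km-d_k^2q\ge2d_km_*-d_k^2q_*=m_*^2/q_*,\]
so $X_{d_k}$ guarantees $m_*^2/q_*$.

Conversely, symmetrize the minimizer and take its Gaussian realization $\mathcal I_0$. By symmetry $\ip{y-d_k\bar y}{y_i}=m_*-d_kq_*=0$ for every $i$. Since the variables are jointly Gaussian, $\E[Y\mid Y_1,\dots,Y_k]=d_k\bar Y$. So on $\mathcal I_0$ no strategy has ratio above $m_*^2/q_*$, even if it is told the whole structure. Any factor $d\ne d_k$ has ratio $2dm_*-d^2q_*<m_*^2/q_*$ there.
\end{proof}

\subsection{Positive Result for the Known Prior Setting}
Our first bound uses the factor $2k/(k+1)$, which appears in \cite{NR22} as the best compromise between independent and identical signals.

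\begin{theorem}\label{thm:knownpos}
For every $k\ge2$, linear extremization by $2k/(k+1)$ guarantees a ratio of at least
\[\frac{4k}{(k+1)^2}\cdot\frac{k}{k+h_{k-1}}.\]
Furthermore, $\beta_k\ge4/\bigl(k+(4\sqrt2-5+o(1))\ln k\bigr)$.
\end{theorem}
\begin{proof}
It suffices to consider symmetric models. For $d=2k/(k+1)$,
\[2dm-d^2q=\frac{4k}{(k+1)^2}\cdot\frac{1+(k-1)(1-\rho)}{v_k}.\]
Bound $v_k$ by \eqref{eq:harm}. The resulting expression is smallest at $\rho=0$, which proves the first claim.

For the second claim we must bound $(1+(k-1)\rho)v_k$, by \eqref{eq:ratios}. From \eqref{eq:harm},
\begin{equation}\label{eq:crude}
(1+(k-1)\rho)v_k\le\rho(1-\rho)k^2+O(k\log k).
\end{equation}
This suffices unless $\rho\in[\frac14,\frac34]$. In that range, put $\lambda=1/(1+\sqrt\rho)$. By \eqref{eq:norm} and \eqref{eq:harm},
\[\norm{S_B-\lambda y_B}^2\le\rho b^2+\bigl((1-\rho)(1+\lambda^2)-2\lambda\bigr)b+O(\log2b).\]
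Using $\sqrt{x^2+w}\le x+w/(2x)$, we obtain
\[\lambda+\norm{S_B-\lambda y_B}\le b\sqrt\rho+\frac{K(\rho)}{2\sqrt\rho}+O\Bigl(\frac{\log2b}{b}\Bigr),\qquad K(\rho)=1-\rho-\frac{1-\sqrt\rho}{1+\sqrt\rho}.\]
Lemma~\ref{lem:key}(iii) and the inequality $(1+x)^{-2}\ge1-2x$ now give $\eta_b\ge\rho-K(\rho)/b-O(b^{-2}\log2b)$. Summing, $v_k\le(1-\rho)k+K(\rho)\ln k+O(1)$, uniformly in $\rho$. Since $K$ is continuous,
\[(1+(k-1)\rho)v_k\le\rho(1-\rho)k^2+\rho K(\rho)k\ln k+O(k)\le\frac{k^2}4+\Bigl(\frac{K(1/2)}2+o(1)\Bigr)k\ln k.\]
The claim follows because $2K(1/2)=4\sqrt2-5$.
\end{proof}

\subsection{Negative Result for the Known Prior Setting}
The logarithmic loss cannot be avoided.

\begin{theorem}\label{thm:knownneg}
For every $k\ge2$ we have $\beta_k<4k/(k+1)^2$. Furthermore,
\[\beta_k\le\frac{4}{k+(2\sqrt6-\frac92-o(1))\ln k}.\]
\end{theorem}

In the construction, the forecasts contain a common error that a coalition of size $a$ can learn only up to variance $\Theta(1/a)$. This leaves room to raise the value of the next expert by the same amount, and these increments form a harmonic series.

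\begin{proof}
Fix $0<\delta\le1/10$. Define $s>0$ by $s^2(1-\delta)=\frac32-2\delta$, and put
\[u=2-s(1-\delta)\in(0,1),\qquad\kappa=1-u^2,\qquad L=\kappa/\delta.\]
Take pairwise orthogonal vectors $z$, $z'$, $n_i$, $e_i$ (for $i\in[k]$) and $w_D$ (for nonempty $D\subseteq[k]$), with
\begin{gather*}
\norm z^2=1-\delta,\qquad\norm{z'}^2=\delta,\qquad\norm{n_i}^2=\kappa,\qquad\norm{e_i}^2=1,\\
\norm{w_D}^2=\kappa\int_0^1p^{|D|-1}(1-p)^{k-|D|+L-1}\,dp.
\end{gather*}
Let $W(a)$ be the sum of $\norm{w_D}^2$ over the sets $D$ that meet a given set of size $a$. By the binomial theorem,
\[W(a+1)-W(a)=\kappa\int_0^1(1-p)^{a+L-1}\,dp=\frac\kappa{a+L}\le\delta.\]
Define
\[x_i=z+z'+n_i+ue_i,\qquad y=sz+\sum_ie_i+\sum_Dw_D.\]
Let $H_{\{i\}}=\spn\{x_i\}$. For $|A|\ge2$, let $H_A$ be spanned by $z$, the vectors $e_i$ and $z'+n_i$ for $i\in A$, and the $w_D$ with $D\cap A\ne\emptyset$. This is a symmetric model. We have $\norm{x_i}^2=\ip y{x_i}=2$ and $\ip{x_i}{x_j}=1$, so $y_i=x_i$ and $\rho=1/2$. For $b\ge2$,
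\[y_B=sz+\sum_{i\in B}e_i+\sum_{D\cap B\ne\emptyset}w_D,\qquad\norm{y_B}^2=\tfrac32-2\delta+b+W(b).\]

We check substitutability. Let $C\subseteq A$, and let $J$ be nonempty and disjoint from $A$. Suppose first that $a\ge2$. If $c+t\ge2$, then $f(A,C\cup J)=t+W(a+t)-W(a)$. The only other case is $C=\emptyset$, $J=\{j\}$. The squared distance from $z'$ to $H_A$ is $\delta\kappa/(\kappa+a\delta)=\kappa/(a+L)$, so
\[f(A,\{j\})=u^2+\kappa+\frac\kappa{a+L}=1+W(a+1)-W(a).\]
Thus $f(A,C\cup J)$ does not depend on $C$.

Now suppose that $A=\{i\}$. The required inequality is
\[\norm{y_{J\cup\{i\}}}^2-\norm{y_J}^2\le2-\tfrac12\ip{y_J}{x_i}^2.\]
For $t=1$, the left side is $\frac32-2\delta+W(2)\le\frac32$ and the right side is $\frac32$. For $t\ge2$, the left side is at most $1+\delta$ and the right side is $2-\frac12s^2(1-\delta)^2\ge\frac54$. So the model is substitutable.

After rescaling, $v_k=\norm y^2/2$. By Theorem~\ref{thm:ext} and \eqref{eq:ratios}, $\beta_k\le4k/((k+1)\norm y^2)$. Here $\norm y^2>k+1$, and $\norm y^2=k+\kappa\ln k+O_\delta(1)$. Finally, $\kappa\to1-(2-\sqrt{3/2})^2=2\sqrt6-\frac92$ as $\delta\to0$.
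\end{proof}

\begin{corollary}
The optimal extremization factor $d_k$ tends to $2$.
\end{corollary}
\begin{proof}
For a symmetric minimizer, $(1+(k-1)\rho)v_k=k/\beta_k>k^2/4$. By \eqref{eq:crude}, $\rho\to1/2$. Hence $d_k=k/(1+(k-1)\rho)\to2$.
\end{proof}

\section{Small Numbers of Experts}\label{sec:small}
The improvement is not only asymptotic.

\begin{prop}
Let $k\ge3$ and $s=\sqrt{3k^2-3k+1}$. Then
\[\alpha_k>\frac{2k-1+s}{2k^2}\qquad\text{and}\qquad\beta_k>\frac{9(s+1)}{2(s+2)^2}.\]
The right sides are the guarantees proved in \cite{NR22}, in simplified form.
\end{prop}
\begin{proof}
By \eqref{eq:eta}, $v_k\le k-(k-1)\rho^2$. The inequality is strict for $0<\rho<1$, since then $\eta_2>\rho^2$. Substitute this upper bound into the first and third expressions in \eqref{eq:ratios}. Their minima over $[0,1]$ are the two right sides. These are attained only at the interior points $\rho=k/(2k-1+s)$ and $\rho=(s-1)/(3(k-1))$, respectively.
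\end{proof}

For three experts, Lemma~\ref{lem:key} gives the exact answer. The proof is in Appendix~\ref{app}.

\begin{theorem}\label{thm:three}
For $0\le\rho\le1$, let
\[R=\sqrt{2\rho(1+\rho)(2+\rho)},\qquad\gamma=\frac{2\rho(2-\rho^2)}{2+(1-\rho)R},\qquad F(\rho)=3-\rho^2-\gamma^2.\]
Then
\[\alpha_3=\min_{0\le\rho\le1}\frac{5-2\rho}{3F(\rho)}\approx0.531,\qquad\beta_3=\min_{0\le\rho\le1}\frac3{(1+2\rho)F(\rho)}\approx0.623.\]
\end{theorem}

The corresponding extremization factor is $d_3\approx1.44$. Two questions remain open. One is whether the semidefinite programs have comparably explicit solutions for $k\ge4$. The other is whether $(4/\beta_k-k)/\ln k$ converges, and to which point of $[2\sqrt6-\frac92,\ 4\sqrt2-5]$.

\begin{thebibliography}{FMNW25}
\bibitem[ABS18]{ABS18} I. Arieli, Y. Babichenko and R. Smorodinsky. Robust forecast aggregation. \emph{PNAS} 115(52), 2018.
\bibitem[Bly51]{Bly51} C. R. Blyth. On minimax statistical decision procedures and their admissibility. \emph{Annals of Mathematical Statistics} 22, 1951.
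\bibitem[CW16]{CW16} Y. Chen and B. Waggoner. Informational substitutes. \emph{FOCS}, 2016.
\bibitem[FMNW25]{FMNW25} R. Frongillo, M. Monroe, E. Neyman and B. Waggoner. Robust forecast aggregation via additional queries. arXiv:2512.05271, 2025.
\bibitem[GHH+25]{GHH25} Y. Guo, J. D. Hartline, Z. Huang, Y. Kong, A. Shah and F.-Y. Yu. Algorithmic robust forecast aggregation. \emph{EC}, 2025.
\bibitem[ISN87]{ISN87} M. Ito, A. Saito and T. Nishizeki. Secret sharing scheme realizing general access structure. \emph{IEEE Globecom}, 1987.
\bibitem[Ney24]{Ney24} E. Neyman. \emph{Algorithmic Bayesian Epistemology}. PhD thesis, Columbia University, 2024. arXiv:2403.07949.
\bibitem[NR22]{NR22} E. Neyman and T. Roughgarden. Are you smarter than a random expert? The robust aggregation of substitutable signals. \emph{EC}, 2022. arXiv:2111.03153.
\bibitem[SPU16]{SPU16} V. Satop\"a\"a, R. Pemantle and L. Ungar. Modeling probability forecasts via information diversity. \emph{Journal of the American Statistical Association} 111, 2016.
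\bibitem[SU15]{SU15} V. Satop\"a\"a and L. Ungar. Combining and extremizing real-valued forecasts. Preprint, 2015.
\bibitem[SWK26]{SWK26} M. Song, Y. Wang and Y. Kong. Robust aggregation of quantile statistics: from median to interval. arXiv:2611.04860, 2026.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app}
\begin{proof}[Proof of Theorem~\ref{thm:three}]
We show that $v_3\le F(\rho)$ in every symmetric substitutable model, and that equality is possible for each $0<\rho<1$. The theorem then follows from Theorems~\ref{thm:avg} and \ref{thm:ext}, equation \eqref{eq:ratios} and continuity. Write $v=2-\rho^2$, and note that $2\sqrt3\rho\le R\le2(1+\rho)$.

\emph{The upper bound.} We have $\eta_1\ge\rho^2$, so $v_2\le v$. Take $b=2$ and $\lambda=(2-R/(1+\rho))/v\ge0$. By \eqref{eq:norm},
\[\norm{S_B-\lambda y_B}^2\le2+2\rho-4\lambda+\lambda^2v=\frac{R^2}{(1+\rho)^2}.\]
Since $\lambda+R/(1+\rho)=(2+(1-\rho)R)/v$, Lemma~\ref{lem:key}(iii) gives $\eta_2\ge\gamma^2$. Hence $v_3\le F(\rho)$.

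\emph{The construction.} Let $0<\rho<1$ and $\nu=1+\rho-\rho^2$. We seek seven vectors $y_i,y_{ij},y$ such that, for distinct $i,j,l$,
\begin{gather*}
\norm{y_i}^2=\ip{y_i}{y_{ij}}=\ip{y_i}y=1,\qquad\norm{y_{ij}}^2=\ip{y_{ij}}y=v,\qquad\norm y^2=F(\rho),\\
\ip{y_i}{y_j}=\rho,\qquad\ip{y_{ij}}{y_l}=\gamma,\qquad\ip{y_{ij}}{y_{il}}=\nu.
\end{gather*}
Write $\gamma=\rho+x$. Then $x=\rho(1-\rho)u$, where $u=(2+2\rho-R)/(2+(1-\rho)R)\ge0$. The bound $R\ge2\sqrt3\rho$ gives $(2+\rho)R\ge6\rho+4\rho^2$, which is equivalent to $u\le1/(1+2\rho)$. In particular $\rho\le\gamma\le1$.

Split the coefficients of the $y_i$, and those of the $y_{ij}$, into a constant part and a part summing to zero. This shows that the proposed Gram matrix is positive semidefinite if the following two matrices are:
\[\begin{pmatrix}1-\rho&\gamma-1\\\gamma-1&1-\rho\end{pmatrix},\qquad
M=\begin{pmatrix}1+2\rho&2+\gamma&3\\2+\gamma&4+2\rho-3\rho^2&3v\\3&3v&3F(\rho)\end{pmatrix}.\]
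The first is, because $\rho\le\gamma\le1$. The leading $2\times2$ minor of $M$ is $6\rho(1-\rho^2)-(4+2\rho)x-x^2$, which is positive because $0\le x\le\rho(1-\rho)$. Expanding the determinant and dropping the nonnegative terms $4(1+\rho)x^3+x^4$ gives
\[\tfrac13\det M\ge\rho^2(1-\rho)^2\bigl[9+6\rho-2u(3+8\rho+6\rho^2)+u^2(6\rho^3+6\rho^2+2\rho-3)\bigr].\]
The bracket is decreasing in $u$ on $[0,1]$. At $u=1/(1+2\rho)$ it equals $(16\rho+22\rho^2+6\rho^3)/(1+2\rho)^2>0$. So $M$ is positive definite, and the vectors exist.

Let $H_{\{i\}}=\spn\{y_i\}$ and $H_{\{i,j\}}=\spn\{y_i,y_j,y_{ij}\}$, and let $H_{[3]}$ be the whole space. The prescribed inner products ensure that $P_Ay=y_A$, and the model is symmetric. For $A=\{1\}$ we have
\[f(A,\{2\})=1-\rho^2=f(A,\{1,2\}),\qquad f(A,\{2,3\})=v-\gamma^2=f(A,[3]).\]
For $A=\{1,2\}$, the vector $w=y_{12}-(y_1+y_2)/(1+\rho)$ is orthogonal to $y_1$ and $y_2$, and $\norm w^2=\rho(1-\rho)(2+\rho)/(1+\rho)$. Therefore
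\begin{align*}
\norm{P_Ay_3}^2&=\frac{2\rho^2}{1+\rho}+\frac{((1+\rho)\gamma-2\rho)^2}{(1+\rho)^2\norm w^2},\\
\norm{P_Ay_{13}}^2&=1+\frac{(\gamma-\rho)^2}{1-\rho^2}+\frac{(2\rho-\rho^3-\gamma)^2}{(1+\rho)^2\norm w^2}.
\end{align*}
After clearing denominators, each of the equations $\norm{P_Ay_3}^2=\gamma^2$ and $\norm{P_Ay_{13}}^2=1-\rho^2+\gamma^2$ becomes
\[(1-\rho+\rho^2+\rho^3)\gamma^2-4\rho\gamma+2\rho^2(2-\rho^2)=0.\]
This quadratic has discriminant $4\rho^2(1-\rho)^2R^2$, and our $\gamma$ is its smaller root. Hence
\[f(A,\{3\})=f(A,\{1,3\})=1-\gamma^2=f(A,[3]).\]
Up to symmetry these are all the nontrivial conditions. So the model is substitutable, and it has $v_3=F(\rho)$.
\end{proof}

\end{document}
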